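\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\def\d{{\rm d}}
\def\mi{{\rm i}}
\def\e{{\rm e}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\Res{\mathop{\rm Res}\nolimits}
\def\FP{\mathop{\rm FP}\nolimits}
\def\spec{\mathop{\rm spec}\nolimits}
\def\hf{{\textstyle\frac12}}

\title{Borel-summable weak-coupling expansions\\ of spectral determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complete $g\to0$ expansions of the zeta-regularized determinant and of the spectral zeta function of $-\Delta+U+gW$ on ${\mathbb R}^d$, for any real polynomials $U,W$ of degrees $2\le M<N$ with positive leading forms. The expansions contain fractional powers and logarithms, hold for $|\arg g|<\pi(N+2)/(M+2)$, and are Borel summable to the exact functions. The sector and the Gevrey order are both optimal. For $q^M+gq^N$ on the line, the leading terms are those found by Voros. We thus prove his formula in the full sector that he conjectured, and we find the two-term formula that replaces it in the one remaining direction.
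\end{abstract}

\section{Introduction}

The aim of this paper is to show that the spectral determinant of an anharmonic oscillator is exactly recoverable from an explicit weak-coupling expansion, although it has in general no finite nonzero limit at zero coupling.

The model case is $-\d^2/\d q^2+q^2+gq^4$. Each eigenvalue has a Rayleigh--Schr\"odinger series in $g$, which is valid in a large complex sector \cite{Si} and is Borel summable \cite{GGS}. These results are not uniform in the quantum number, so they do not describe functions of the whole spectrum. We study such functions for the operators
\begin{equation}\label{H}
H_g=-\Delta+U(q)+gW(q),\qquad q\in{\mathbb R}^d,\quad g\ge0 .
\end{equation}
Here $U,W$ are real polynomials of degrees $2\le M<N$, whose top-degree parts $U_M,W_N$ are positive away from the origin (so $M,N$ are even). We write $E_k(g)$ for the eigenvalues, $D(g,E)=\det(H_g-E)$ for the zeta-regularized determinant, and
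\begin{equation}
L=N-M,\qquad p=\frac{M+2}{2},\qquad \kappa=\frac pL,\qquad v=g^{-(M+2)/(N+2)} .
\end{equation}

For $d=1$, $U=q^M$, $W=q^N$, Voros \cite{V1} obtained $\log D(g,E)$ up to $o(1)$ by exact WKB analysis, and proposed complex couplings and higher orders as the next steps. In \cite{V2} he extended this leading formula to $|\arg v|<\pi(M+2)/(N+2)$, that is, to $|\arg g|<\pi$. On the basis of two examples he suggested that it holds for $|\arg v|<\pi$, and left this open (\cite{V2}, Remark~2 and end of \S4). In terms of $g$, on the Riemann surface of the logarithm, the conjectured sector is
\begin{equation}\label{SEC}
\Sigma=\Bigl\{\,|\arg g|<\frac{N+2}{M+2}\,\pi=\pi+\frac{\pi}{2\kappa}\,\Bigr\}.
\end{equation}
For $d=1$ and $M=2$, related all-order series occur in exact WKB theory at a quadratic minimum \cite{DDP,DP} and in generalized quantization conditions \cite{JSZ}.

We prove that, for every operator (\ref{H}) and throughout $\Sigma$,
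\[
\log\frac{D(g,E)}{D(0,E)}\ \simeq\ \sum_{n\ge1}a_n(E)\,g^n+\sum_{m\ge0}\bigl(b_m(E)+b'_m(E)\log g\bigr)\,g^{(m-pd)/L}.
\]
The $a_n$ are zeta-regularized perturbation coefficients, and $b_m,b'_m$ are explicit polynomials. The remainder after order $g^n$ is at most $C^nn^{n/\kappa}|g|^n$, and the Borel sum of the right-hand side equals the left-hand side. Neither $\Sigma$ nor the exponent $1/\kappa$ can be improved. As a concrete example, the quartic oscillator has
\begin{equation}\label{EX}
\sum_{k\ge0}\frac1{E_k(g)}=-\hf\log g+\hf(\gamma+5\log2)-\frac{3\pi^2}{64}\,g+O(g^2\log g),\qquad|\arg g|<\frac{3\pi}2,
\end{equation}
where $\gamma$ is Euler's constant; the first two terms are those of \cite{V1}.

Our tool is the heat trace. The presence of two series follows the pattern of the singular asymptotics lemma of Br\"uning and Seeley \cite{BS}; the main work is to control all orders at once. To leave the positive axis we adapt an idea of Fruchard and Zhang \cite{FZ}.

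Sec.~2 defines the coefficients and the spectral functions. Sec.~3 proves the expansion for $g>0$, as eq.~(\ref{REAL}). Sec.~4 extends it to $\Sigma$ and sums it. Sec.~5 gives the final results: Theorem~\ref{T1} for determinants, Theorem~\ref{T2} for Voros's formula in the whole $v$-plane, and Theorem~\ref{T3} for zeta functions.

\section{Some notions from heat-trace asymptotics}

The letters $C$ and $\eta$ denote large and small positive constants, which may change from line to line. They never depend on $g$ or on the order $n$.

\subsection{The heat trace, and two families of coefficients}

Let $(\omega_\tau)_{0\le\tau\le1}$ be $\sqrt2$ times the standard Brownian bridge in ${\mathbb R}^d$. Its supremum norm obeys ${\mathbb E}\|\omega\|^k\le(Ck)^{k/2}$. Let $\mu_t$ be the measure $(4\pi t)^{-d/2}\d x\,{\mathbb P}(\d\omega)$ on the loops $x+\sqrt t\,\omega_{\tau/t}$, $0\le\tau\le t$. The Feynman--Kac formula \cite{SF} gives the heat trace and its Taylor coefficients at $g=0$:
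\begin{equation}\label{FK}
\begin{aligned}
\Theta_g(t)&=\Tr\e^{-tH_g}=\int\e^{-\int_0^t(U+gW)}\,\d\mu_t,\\
\Theta^{[n]}(t)&=\frac{(-1)^n}{n!}\int\Bigl(\int_0^tW\Bigr)^n\e^{-\int_0^tU}\,\d\mu_t .
\end{aligned}
\end{equation}
Put $U^{[r]}(y)=r^M(U(y/r)-E)$ and $W^{[r]}(y)=r^NW(y/r)$. These are homogeneous polynomials in $(y,r)$, equal to $U_M,W_N$ at $r=0$. The substitution $t=r^M$, $x=y/r$ yields
\begin{equation}\label{F}
\begin{aligned}
\e^{tE}\Theta_g(t)&=r^{-pd}F(r,gr^{-L}),\\
F(r,c)&=(4\pi)^{-d/2}\,{\mathbb E}\int\d y\,\exp\Bigl[-\int_0^1\bigl(U^{[r]}+cW^{[r]}\bigr)(y+r^p\omega_\tau)\,\d\tau\Bigr].
\end{aligned}
\end{equation}
By Jensen's inequality,
\begin{equation}\label{JEN}
\int_0^1U_M(y+h\omega_\tau)\,\d\tau\ge\eta\,\Bigl|y+h\int_0^1\omega_\tau\,\d\tau\Bigr|^M\qquad(h\in{\mathbb R}),
\end{equation}
and likewise for $W_N$. Hence $F$ is $C^\infty$ for $r,c\ge0$, by dominated convergence.

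The {\sl perturbative coefficients} are
\begin{equation}\label{A}
A_n(s;E)=\int_0^\infty t^{s-1}\e^{tE}\,\Theta^{[n]}(t)\,\d t\qquad\Bigl(\Re s>\frac{pd+nL}M,\ \ \Re E<E_0(0)\Bigr).
\end{equation}
The part $t\le1$ is entire in $E$, and Taylor expansion of $\partial_c^nF(r,0)$ continues it meromorphically in $s$. The part $t\ge1$ is continued in Sec.~3.2.

The {\sl semiclassical coefficients} come from the Taylor (Wigner--Kirkwood) series $F(r,c)\sim\sum_mF_m(c)\,r^m$. Each $F_m$ is a polynomial in $E$ of degree at most $m/M$. It is a finite sum of terms $c^i\int P(y)\,\e^{-U_M-cW_N}\d y$, where the $P$ are homogeneous polynomials computed from the moments of $\omega$. We define
\begin{equation}\label{B}
B_m(\sigma)=\frac ML\int_0^\infty c^{-\sigma-1}F_m(c)\,\d c
\end{equation}
{\sl term by term}. The integral of the above term converges in the strip $i-(\deg P+d)/N<\Re\sigma<i$, where it equals
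\begin{equation}\label{BG}
\frac{\Gamma(i-\sigma)\,\Gamma(\rho)}L\int_{|y|=1}P\,W_N^{\sigma-i}\,U_M^{-\rho},\qquad\rho=\frac{\deg P+d+N(\sigma-i)}M .
\end{equation}
This formula continues $B_m$ to all $\sigma$. Its poles are simple, since those of the two Gamma factors lie on opposite sides of the strip. The exponents that will occur are
\begin{equation}
\sigma_m(s)=(Ms+m-pd)/L ,
\end{equation}
and all poles of $A_n(s;E)$ and $B_m(\sigma_m(s))$ lie in ${\cal L}=\frac1{MN}{\mathbb Z}$.

\subsection{Spectral functions}

From now on $E$ ranges over a closed disc disjoint from $\spec H_0$, and all estimates are uniform in $E$. Fix a determination of $\log(z-E)$ for $z$ near each point of $\spec H_0$, principal when $\Re z$ is large. For small $g\ge0$ put
\[
Z_g(s;E)=\sum_k(E_k(g)-E)^{-s},\qquad{\cal Z}_g(s)=\Gamma(s)\,Z_g(s;E).
\]
The small-time expansion of the heat trace continues ${\cal Z}_g$ meromorphically in $s$, with simple poles in ${\cal L}$, and analytically in $g>0$ (see Sec.~4.1). With $\FP$ denoting the constant Laurent coefficient,
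\begin{equation}\label{D}
\log D(g,E)=-\partial_sZ_g(0;E)=-\FP_{s=0}\,\frac{{\cal Z}_g(s)}{\Gamma(1+s)} .
\end{equation}
The difference $\log D(g,E)-\log D(0,E)$ does not depend on the determinations.

When $U$ and $W$ are even, the superscript $\pm$ denotes restriction to even or odd functions. The superscript P denotes insertion of the parity operator in the trace, so that $Z^{\rm P}=Z^+-Z^-$.

\subsection{Gevrey expansions}

Consider a formal linear combination of terms $g^\beta\log^ig$, with $i$ bounded and $\beta$ in finitely many progressions $\beta_0+{\mathbb N}$. Let $S_n$ be the sum of its terms with $\Re\beta\le n$. We write $f\simeq$ (the series) {\sl in} $\Sigma$ if, for each closed subsector of $\Sigma$, there are $g_0,C>0$ such that $f$ is holomorphic there for $0<|g|\le g_0$ and
\begin{equation}\label{GEV}
|f(g)-S_n(g)|\le C^n\,n^{n/\kappa}\,|g|^n\qquad\mbox{for all }n\ge1 .
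\end{equation}

\section{The asymptotic $g\to0^+$ problem}

We shall bound the $n$-th derivative in $g$ of ${\cal Z}_g$ minus finitely many semiclassical terms. The time integral is cut at a point which depends on $n$:
\begin{equation}\label{TN}
t_n=r_n^M=n^{-\frac{M-2}{M+2}},\qquad\mbox{so that}\quad r_n^p=n^{\frac1M-\frac12},\quad n^{N/M}r_n^{-L}=n^{1+1/\kappa}.
\end{equation}

\subsection{The main estimate}

\begin{lemma}\label{L1}
For $n\ge1$, $0\le m\le(n-1)N$, $0\le r\le r_n$, and $c\ge0$ with $cr^N\le1$,
\[
\frac1{m!}\,|\partial_r^m\partial_c^nF(r,c)|\le\frac{C^n\,n^{nN/M}\,r_n^{-m}}{1+c}.
\]
\end{lemma}

\begin{proof}
We apply Cauchy's inequality path by path. Fix $y,\omega$ and put
\[
\delta=\min\{n^{1/M},(n/c)^{1/N}\},\qquad\Omega=1+\|\omega\|/\sqrt n,\qquad\varrho=r_n\,\delta\,n^{-1/M}/\Omega .
\]
Then $r\le\delta$, $\delta^M\le n$, $c\delta^N\le n$ and $\varrho\le\min\{r_n,\delta\}$. For complex $r'$ with $|r'-r|\le\varrho$ we have $|r'|\le2\delta$, and by (\ref{TN})
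\[
|r'^p-r^p|\,\|\omega\|\le Cr_n^{p-1}\varrho\,\|\omega\|\le C\delta .
\]
Let ${\cal U},{\cal W}$ be the integrals of $U_M,W_N$ along the real path $y+r^p\omega$. Let ${\cal U}',{\cal W}'$ be those of $U^{[r']},W^{[r']}$ along $y+r'^p\omega$. Homogeneity and Young's inequality give
\[
|{\cal U}'-{\cal U}|\le\hf\,{\cal U}+C\delta^M,\qquad|{\cal W}'-{\cal W}|\le\hf{\cal W}+C\delta^N .
\]
The integrand of $\partial_c^nF$ at $r'$ therefore obeys
\begin{equation}\label{PATH}
\bigl|{\cal W}'^{\,n}\e^{-{\cal U}'-c{\cal W}'}\bigr|\le C^n({\cal W}+\delta^N)^n\e^{-{\cal U}/2-c{\cal W}/2}\le C^n(\Omega\delta)^{nN}\e^{-{\cal U}/4}.
\end{equation}
To justify the last step, suppose first that $\delta^N=n/c$. Then ${\cal W}^n\e^{-c{\cal W}/2}\le(2\delta^N)^n$. Otherwise $\delta^M=n$. The real path has a point of modulus at most $C{\cal U}^{1/M}$, and its diameter is at most $2r_n^p\|\omega\|\le2\Omega\delta$. So ${\cal W}\le C({\cal U}^{1/M}+\Omega\delta)^N$, and we use ${\cal U}^{nN/M}\e^{-{\cal U}/4}\le C^n\delta^{nN}$.

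Cauchy's inequality multiplies (\ref{PATH}) by $\varrho^{-m}$. Now $\int\e^{-{\cal U}/4}\d y\le C$ by (\ref{JEN}), and ${\mathbb E}\,\Omega^{2nN}\le C^n$. The resulting bound is
\[
C^n\,n^{nN/M}\,r_n^{-m}\,(\delta n^{-1/M})^{nN-m}.
\]
Its last factor is at most $(\delta n^{-1/M})^N\le\min\{1,1/c\}$.
\end{proof}

For $m=0$ the proof applies equally with $|W|$ in the prefactor. In the original variables it gives, for $i\ge0$, $0\le g\le1$ and $t\le t_i$ (with $t_0=1$),
\begin{equation}\label{ABS}
\int\Bigl(\int_0^t|W|\Bigr)^i\e^{-\int_0^t(U+gW)}\,\d\mu_t\le C^{i+1}\,i^{iN/M}\,t^{-(pd+iL)/M}.
\end{equation}

\subsection{Intermediate and large times}

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms.

\begin{lemma}\label{L2}
For $n\ge1$, $0\le g\le1$ and $t_n\le t\le2$, we have $\|\partial_g^n\e^{-tH_g}\|_1\le C^nn^{n+n/\kappa}$.
\end{lemma}

\begin{proof}
Write $\e^{-tH_g}=(\e^{-\tau H_g})^\nu$ with $\nu=\lceil2t/t_{2n}\rceil\ge2$. Then $t_{2n}/4\le\tau\le t_{2n}/2$. By dominated convergence in the Feynman--Kac kernel, $\e^{-\tau H_g}$ is $C^\infty$ on $0\le g\le1$ for the norm $\|\cdot\|_2$. Joining two paths into a loop bounds $\|\partial_g^i\e^{-\tau H_g}\|_2^2$ by the left-hand side of (\ref{ABS}) at $(2i,2\tau)$. Thus
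\[
\frac1{i!}\,\|\partial_g^i\e^{-\tau H_g}\|_2\le C^{i+1}\tau^{-pd/2M}(n/\tau)^{iL/M}\qquad(0\le i\le n).
\]
Leibniz' formula has at most $2^{n+\nu}$ terms, so
\[
\frac1{n!}\,\|\partial_g^n\e^{-tH_g}\|_1\le C^{n+\nu}\,\tau^{-\nu pd/2M}\,(n/\tau)^{nL/M}.
\]
Here $(n/\tau)^{L/M}\le Cn^{1/\kappa}$ by (\ref{TN}). Also $\nu\le Cn^{(M-2)/(M+2)}$, so that $\nu\log(1/\tau)\le Cn$.
\end{proof}

Choose a real $R\notin\spec H_0$ with $R>\Re E$ on our disc. Split ${\cal Z}_g=J_0+J_1$, where
\[
J_0=\int_0^1t^{s-1}\e^{tE}\Theta_g(t)\,\d t,\qquad
J_1=\sum_{E_k<R}\chi(E_k)+\int_1^\infty t^{s-1}\e^{tE}\sum_{E_k>R}\e^{-tE_k}\,\d t .
\]
The function $\chi(z)=\Gamma(s)(z-E)^{-s}-\int_0^1t^{s-1}\e^{-t(z-E)}\d t$ is entire in $s$, and holomorphic for $z$ near $\spec H_0$.

\begin{lemma}\label{L3}
There is $g_0>0$ such that $|\partial_g^nJ_1|\le C^nn^{n+n/\kappa}$ for $n\ge1$, $0\le g\le g_0$ and bounded $s$.
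\end{lemma}

\begin{proof}
For operator-valued functions of $g$, the norm
\[
|||f|||=\sum_{n\ge0}\frac{\epsilon^n}{n!^{1+1/\kappa}}\,\sup_{0\le g\le g_0}\|\partial_g^nf\|
\]
is submultiplicative. Let $T(g)=\e^{-H_g}$. By Lemma~\ref{L2}, $|||T-T(0)|||$ tends to $0$ with $\epsilon$ and $g_0$. So a Neumann series bounds $|||(z-T)^{-1}|||$ on any fixed contour avoiding $\spec T(0)$. Now, with $l=\lfloor t\rfloor-1$,
\begin{align*}
\sum_{E_k<R}\chi(E_k)&=\frac1{2\pi\mi}\oint\chi(-\log z)\,\Tr\bigl[T(z-T)^{-1}\bigr]\frac{\d z}z,\\
\sum_{E_k>R}\e^{-tE_k}&=\frac1{2\pi\mi}\oint_{|z|=\e^{-R}}z^l\,\Tr\bigl[\e^{-(t-l)H_g}(z-T)^{-1}\bigr]\,\d z .
\end{align*}
The first contour consists of small circles around the points $\e^{-E_k(0)}>\e^{-R}$. Apply Lemma~\ref{L2} to the first factor in each trace. The two sums then have norms $O(1)$ and $O(\e^{-Rt})$, which proves the claim.
\end{proof}

The Taylor coefficients of $J_1$ at $g=0$ are holomorphic in $(s,E)$. Taking $\Re E<R<E_0(0)$ shows that they continue the part $t\ge1$ of (\ref{A}).

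\subsection{The expansion for positive coupling}

Put $\alpha=Ms-pd$, so that $J_0=M\int_0^1r^{\alpha-1}F(r,gr^{-L})\,\d r$. Let $s$ range over a compact set disjoint from ${\cal L}$, on which $|\Re\alpha-\alpha_0|\le3/4$ for a fixed integer $\alpha_0$. Put $K=nL-\alpha_0$, and take $n$ so large that $1\le K\le(n-1)N$. Write
\[
\partial_c^nF(r,c)=\sum_{m<K}F_m^{(n)}(c)\,r^m+R_K(r,c).
\]
If $c=gr^{-L}$ with $r\le r_n$ and $0<g\le1$, then $cr^N\le1$ and $(1+c)^{-1}\le c^{-1/2}\le g^{-1/2}r$. Lemma~\ref{L1} thus gives
\begin{equation}\label{RK}
\begin{aligned}
|R_K(r,gr^{-L})|&\le C^nn^{nN/M}(r/r_n)^K\,r\,g^{-1/2},\\
\sup_{c\ge0}|F_m^{(n)}(c)|&\le C^nn^{nN/M}r_n^{-m}.
\end{aligned}
\end{equation}

For large $\Re s$, differentiate $J_0$ under the integral sign and insert this Taylor formula on $r<r_n$. The integral of each term of $F_m$ over $(0,r_n)$ is continued in $s$ as follows. In the strip of that term, it is the integral over $(0,\infty)$, given by (\ref{B}), minus the integral over $(r_n,\infty)$. The latter is holomorphic in a left half-plane. We obtain
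\begin{align}
\partial_g^n\Bigl[J_0-\sum_{m<K}B_m(\sigma_m(s))\,g^{\sigma_m(s)}\Bigr]
={}&\int_{t_n}^1t^{s-1}\e^{tE}\,\partial_g^n\Theta_g(t)\,\d t\nonumber\\
&+M\int_0^{r_n}r^{\alpha-nL-1}R_K(r,gr^{-L})\,\d r\label{KEY}\\
&-M\sum_{m<K}\int_{r_n}^\infty r^{\alpha+m-nL-1}F_m^{(n)}(gr^{-L})\,\d r .\nonumber
\end{align}
All these integrals converge for our $s$, because $\Re\alpha+K-nL\ge-3/4$, while $\Re\alpha+m-nL\le-1/4$ for $m<K$. Lemma~\ref{L2} bounds the first line. Fixed powers of $r_n^{-1}$ are at most $C^n$, so (\ref{RK}) bounds the other two lines by $C^nn^{nN/M}r_n^{-nL}g^{-1/2}$. With (\ref{TN}) and Lemma~\ref{L3},
\[
\Bigl|\partial_g^n\Bigl[{\cal Z}_g(s)-\sum_{m<K}B_m(\sigma_m(s))\,g^{\sigma_m(s)}\Bigr]\Bigr|\le C^nn^{n+n/\kappa}g^{-1/2}.
\]
This is integrable at $g=0$. Integrating $n$ times from $0$ gives, for all $n\ge n_0$,
\begin{equation}\label{REAL}
\begin{gathered}
|{\cal Z}_g(s)-Y_n(g)|\le C^nn^{n/\kappa}g^{n-1/2}\qquad(0<g\le g_0),\\
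Y_n(g)=\sum_{i<n}A_i(s;E)\,g^i+\sum_{m<nL-\alpha_0}B_m(\sigma_m(s))\,g^{\sigma_m(s)} .
\end{gathered}
\end{equation}
It remains to check that the integration constants are the $A_i$ of (\ref{A}). They do not depend on $n$ or $\alpha_0$, since the omitted semiclassical terms are $o(g^{n-1})$. They are holomorphic in $E$ and in $s\notin{\cal L}$, being locally uniform limits as $g\to0$. For $\Re s$ large in terms of $i$, every semiclassical term is $o(g^i)$, and ${\cal Z}_g$ is $C^i$ up to $g=0$ by (\ref{ABS}) and Lemmas~\ref{L2} and~\ref{L3}. The $i$-th constant is then the Taylor coefficient $A_i(s;E)$, and analytic continuation gives the general case.

\medskip
{\sl Parity.} For even $U,W$, the Feynman--Kac formula for paths from $x$ to $-x$ reads
\begin{equation}\label{PAR}
\Theta_g^{\rm P}(t)=2^{-d}\,{\mathbb E}\exp\Bigl[-t\int_0^1(U+gW)(\sqrt t\,\tilde\omega_\tau)\,\d\tau\Bigr],\qquad\tilde\omega_\tau=(1-2\tau)\xi+\omega_\tau,
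\end{equation}
where $\xi$ is independent of $\omega$ and has density $\pi^{-d/2}\e^{-|\xi|^2}$. Hence, for $t\le t_n$,
\[
|\partial_g^n\Theta_g^{\rm P}(t)|\le C^nt^n(1+nt)^{nN/2}\le C^nn^{n+n/\kappa}(t/t_n)^n .
\]
Lemmas~\ref{L2} and~\ref{L3} handle $t\ge t_n$ as before. So (\ref{REAL}) holds for ${\cal Z}^{\rm P}_g$, with coefficients $A_i^{\rm P}$ and {\sl no} semiclassical terms.

\section{Extension to complex coupling}

\subsection{A polynomial bound}

Put $b=g^{1/(N+2)}$. For $g>0$, a dilation turns $H_g$ into
\begin{equation}\label{HH}
b^2\hat H_g,\qquad\hat H_g=-\Delta+W_N+Q_g,\qquad Q_g(q)=b^{-2}(U+gW)(q/b)-W_N(q).
\end{equation}
We take this as the definition of $H_g$ for complex $g$. The polynomial $Q_g$ has degree less than $N$, and its coefficients are holomorphic in $g$ and $O(1/|g|)$ for $|g|\le1$. For $\Re u>0$, the operators $u\hat H_g$ form a holomorphic family of type (B) \cite{Ka}, with resolvents in a Schatten class. So $\Theta_g(t)=\sum_k\e^{-tE_k(g)}$ is holomorphic in $(g,t)$ for $\Re(tb^2)>0$. For any such sectorial operator ${\cal H}$, with eigenvalues $z_k$,
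\begin{equation}\label{PEI}
\sum_k|\e^{-z_k}|\le\Tr\e^{-\Re{\cal H}} .
\end{equation}
Indeed, $z_k=\langle e_k,{\cal H}e_k\rangle$ for an orthonormal Schur system $(e_k)$, and Jensen's inequality applies to each term.

\begin{lemma}\label{L4}
In each closed subsector of $\Sigma$, ${\cal Z}_g(s)$ continues holomorphically to all small $g$ and is $O(|g|^{-C})$, locally uniformly for $s\notin{\cal L}$. The same holds for ${\cal Z}^{\rm P}_g$.
\end{lemma}

\begin{proof}
Let $\phi=\arg b$ and $\zeta=\e^{\mi(p-2)\phi}$. The condition $g\in\Sigma$ means exactly that $|p\phi|<\pi/2$. By a real dilation, $H_g$ is equivalent to $-\e^{2\mi\phi}\Delta+(U+gW)(\e^{-\mi\phi}q)$. The top-degree terms of $\zeta H_g$ are then $\e^{\mi p\phi}(-\Delta+|g|W_N)+\e^{-\mi p\phi}U_M$. Hence, as quadratic forms,
\begin{equation}\label{NR}
\Re(\zeta H_g)\ge\eta\,(-\Delta+U_M+|g|W_N)-C,\qquad|\Im(\zeta H_g)|\le C\,(\Re(\zeta H_g)+C).
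\end{equation}

As $g\to0$, eigenvalues can accumulate only on $\spec H_0$. Indeed, take a convergent sequence of eigenvalues, along which $\phi$ also converges. By (\ref{NR}), the normalized eigenfunctions are bounded in the form domain of $-\Delta+U_M$. A subsequence converges in $L^2$, and testing against $C_c^\infty$ shows that the limit is an eigenfunction of $-\e^{2\mi\phi}\Delta+U(\e^{-\mi\phi}q)$. This operator has the same spectrum as $H_0$ by the usual dilation argument \cite{Si}: it is holomorphic in $\phi$ with compact resolvent, and imaginary shifts of $\phi$ act unitarily.

By (\ref{NR}) we can fix $R$, with $\pm R\notin\spec H_0$, such that $\Re[\zeta(E_k-E)]\ge1+\eta|E_k|$ whenever $|E_k|>R$. Then put
\begin{equation}\label{ZC}
{\cal Z}_g(s)=\Gamma(s)\!\!\sum_{|E_k|<R}\!\!(E_k-E)^{-s}+\int t^{s-1}\e^{tE}\Bigl(\Theta_g(t)-\!\!\sum_{|E_k|<R}\!\!\e^{-tE_k}\Bigr)\d t .
\end{equation}
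The contour is described in the variable $u=tb^2$. It consists of the segment $[0,|g|^N]$, the circular arc to $|g|^N\e^{\mi p\phi}$, and the ray from there to infinity. For $g>0$, (\ref{ZC}) is the original function. The finite sums are holomorphic in $g$, and the first is bounded, because their eigenvalues stay near $\spec H_0$. The integral is holomorphic too, since Cauchy's theorem lets us freeze the contour locally in $g$. We bound its three parts.

On the ray, $t=\zeta|t|$ and $|t|\ge|g|^N$. By (\ref{PEI}) and (\ref{NR}), the integrand is $O(|t|^{-C})$ for $|t|\le1$. By the choice of $R$, it is $O(\e^{-|t|/2})$ for $|t|\ge1$.

On the arc, $|uQ_g(q)|\le C(1+|u|^{1/N}|q|)^{N-1}$. So $\Re(u\hat H_g)\ge\eta|u|(-\Delta+W_N)-C$, and (\ref{PEI}) gives $\Theta_g=O(|g|^{-C})$.

On the segment, put $u=(|g|w)^N$ and $h=(|g|w)^{1+N/2}$, with $0<w\le1$. The Feynman--Kac formula, continued analytically in the coefficients of $Q_g$, gives
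\[
\Theta_g(t)=h^{-d}(4\pi)^{-d/2}\,{\mathbb E}\int\d y\,\exp\Bigl[-\int_0^1(W_N+\tilde Q)(y+h\omega_\tau)\,\d\tau\Bigr].
\]
Here $\tilde Q(y)=u\,Q_g(y/(|g|w))$ is a polynomial in $(y,w)$ with bounded coefficients, of degree less than $N$ in $y$. By (\ref{JEN}) for $W_N$, each $w$-derivative of $h^d\e^{tE}\Theta_g$ is bounded uniformly in $g$. Taylor's formula in $w$ now continues the integral in $s$, with simple poles in $\frac1N{\mathbb Z}$ and with a bound $O(|g|^{-C})$.

For ${\cal Z}_g^{\rm P}$ only this last step changes: we use (\ref{PAR}) for $\hat H_g$.
\end{proof}

Near any fixed $g$, of arbitrary argument, (\ref{ZC}) can be used with $R$ large and the contour $u>0$. It expresses $D(g,E)$ as $\prod_{|E_k|<R}(E_k-E)$ times a holomorphic factor without zeros. So $D$ and $D^\pm$ are holomorphic for all $\log g$ and $E$, and vanish exactly at the eigenvalues.

\subsection{From the positive axis to the sector}

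Let $f(g)$ be ${\cal Z}_g(s)$ for a fixed $s\notin{\cal L}$. Alternatively, let $f(g)$ be a Laurent coefficient at $s_0\in{\cal L}$ of ${\cal Z}_g(s)$ times a fixed meromorphic function, as in (\ref{D}). In the second case we integrate (\ref{REAL}) and the bound of Lemma~\ref{L4} over a small circle around $s_0$, with $\alpha_0$ an integer nearest to $Ms_0-pd$. Both estimates then hold for $f$ and the corresponding sums $Y_n$. We show that they imply (\ref{GEV}), following the principle of \cite{FZ}.

The functions $g^{-n}(Y_{n+1}-Y_n)$ lie in a fixed finite-dimensional space, spanned by terms $g^\beta\log^ig$ with $\Re\beta>-1/2$. By (\ref{REAL}) they are at most $C^nn^{n/\kappa}$ on $[g_0/2,g_0]$, and hence so are their coefficients. In a closed subsector, therefore,
\[
|Y_{n+1}-Y_n|\le\varepsilon_n:=(Cn^{1/\kappa}|g|)^n\,|g|^{-1/2}.
\]
For small $x>0$ let $n_x=\lfloor\epsilon x^{-\kappa}\rfloor$. Fix $\epsilon$ so small that $\varepsilon_{n+1}\le\varepsilon_n/2$ for $n\le n_x$ and $|g|\le2x$. In the part $x/2\le|g|\le2x$ of the subsector, $f-Y_{n_x}$ is $O(x^{-C})$ by Lemma~\ref{L4}. On the segment $[x/2,2x]$ it is $O(2^{-n_x})$ by (\ref{REAL}). Apply the two-constants theorem on each side of this segment; by scaling, the harmonic measures do not depend on $x$. In any smaller subsector we get, for $|g|=x$ and all $n$,
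\[
|f-Y_{n_x}|\le C\exp(-\eta x^{-\kappa})\le(Cn^{1/\kappa}x)^n .
\]
For $n_0\le n\le n_x$ we have $|Y_n-Y_{n_x}|\le2\varepsilon_n$. For $n>n_x$ we have $n^{1/\kappa}x\ge\epsilon^{1/\kappa}$, whence $|Y_n-Y_{n_x}|\le C^n\varepsilon_n$. So the estimate (\ref{REAL}) holds for $f$ in the smaller subsector. Finally, $Y_{n+1}-S_n$ consists of boundedly many terms, with $\Re\beta>n$ and coefficients at most $C^nn^{n/\kappa}$. This gives (\ref{GEV}) for large $n$, and hence for all $n\ge1$.

We have proved that, in $\Sigma$,
\begin{equation}\label{MAST}
\Gamma(s)\,Z_g(s;E)\simeq\sum_{n\ge0}A_n(s;E)\,g^n+\sum_{m\ge0}B_m(\sigma_m(s))\,g^{\sigma_m(s)}\qquad(s\notin{\cal L}),
\end{equation}
and that Laurent coefficients at points of ${\cal L}$ may be taken term by term. The same holds for $Z_g^{\rm P}$, with coefficients $A_n^{\rm P}$ and without the second sum.

\subsection{Borel summation}

In the variable $g^\kappa$, the opening of $\Sigma$ exceeds $\pi$. Watson's classical argument then applies, and we repeat it to accommodate the logarithms. Let $f$ satisfy (\ref{GEV}) in $\Sigma$, put $f_+=f-S_0$, and define
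\[
{\cal B}(\xi)=\frac1{2\pi\mi}\int\e^zf_+(\xi z^{-1/\kappa})\,\frac{\d z}z .
\]
The contour consists of the rays $\arg z=\pm(\pi/2+\epsilon)$, joined through the right half-plane by a sufficiently large arc. By (\ref{SEC}), ${\cal B}$ is holomorphic for $|\arg\xi|<\pi$. Taking the radius $\max\{1,|\xi/g_0|^\kappa\}$ gives $|{\cal B}(\xi)|\le C\e^{C|\xi|^\kappa}$ in closed subsectors. By Hankel's formula, this transformation maps
\begin{equation}\label{BT}
g^\beta\log^ig\ \longmapsto\ \partial_\beta^i\,\frac{\xi^\beta}{\Gamma(1+\beta/\kappa)} .
\end{equation}
Taking the radius $n$ shows that the transform of $f-S_n$ is at most $(C|\xi|)^n$. So the transformed series converges to ${\cal B}(\xi)$ for small $\xi$. Lastly, for small $g$ in a closed subsector of $|\arg g|<\pi$,
\begin{equation}\label{LAP}
f(g)=S_0(g)+\int_0^\infty\e^{-u}\,{\cal B}(gu^{1/\kappa})\,\d u .
\end{equation}
To see this, substitute $z=uz'$ and use a $z'$-contour of radius $1/2$. The integral becomes $\frac1{2\pi\mi}\int f_+(gz'^{-1/\kappa})\frac{\d z'}{z'(1-z')}$, which equals $f_+(g)$ on closing the contour to the right. Rotating the $u$-axis in (\ref{LAP}) reaches the rest of $\Sigma$. We summarize these properties by saying that the series is {\sl Borel summable to} $f$.

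\section{Complete expansions of spectral functions}

\subsection{The spectral determinants}

\begin{theorem}\label{T1}
Let $H_g$ be any operator {\rm(\ref{H})}.

{\rm(i)} In $\Sigma$, locally uniformly for $E\notin\spec H_0$,
\begin{equation}\label{MAIN}
\log\frac{D(g,E)}{D(0,E)}\simeq\sum_{n\ge1}a_n(E)\,g^n-\sum_{m\ge0}\Bigl[\FP B_m+\Bigl(\log g+\frac LM\gamma\Bigr)\Res B_m\Bigr]g^{(m-pd)/L}.
\end{equation}
Here $a_n(E)=-\FP_{s=0}[A_n(s;E)/\Gamma(1+s)]$, and $\FP B_m$, $\Res B_m$ are taken at $\sigma=(m-pd)/L$. For even $U,W$, the same holds for $D^\pm$, with coefficients $a_n^\pm$ and half of the second sum.

{\rm(ii)} These series are Borel summable to their left-hand sides.

{\rm(iii)} The sector is optimal: if $U,W$ are homogeneous, $D(g,0)$ has zeros tending to $g=0$ on each boundary ray of $\Sigma$.

{\rm(iv)} The Gevrey order is optimal for all $U,W$. Let $\hat a_n(E)$ be the total coefficient of $g^n$ (without logarithm) in {\rm(\ref{MAIN})}. On any closed disc with real center in $\{\Re E<E_0(0)\}$, we have $\max|\hat a_n|\ge\eta^nn^{n/\kappa}$ for all large even $n$.
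\end{theorem}

\begin{proof}
(i) Apply (\ref{D}) to (\ref{MAST}), using $1/\Gamma(1+s)=1+\gamma s+O(s^2)$ and the simplicity of the poles of $B_m$. The term $n=0$ gives $\log D(0,E)$. For $D^\pm$, use $Z^\pm=\hf(Z\pm Z^{\rm P})$.

(ii) This is Sec.~4.3.

(iii) Here $\hat H_g=-\Delta+W+vU$, and $v<0$ on the boundary rays. By the min-max principle, the number of negative eigenvalues is finite for each $v$ and tends to infinity as $v\to-\infty$. So $0$ is an eigenvalue along a sequence $v\to-\infty$.

(iv) We bound $\Theta^{[n]}(t)$ from below, for even $n$ and $1\le t\le Cn$, by a trial path as in the Lipatov method \cite{Sp}. Let $q_*$ be a piecewise linear spike of height $n^{1/p}$ and duration $t_n$, equal to zero afterwards, so that $\int|\dot q_*|^2=4n$. The set of loops inside the unit ball is symmetric. Its measure is the Dirichlet heat trace of the ball, hence at least $\e^{-Ct}$. By the Cameron--Martin formula and this symmetry, its translate by $q_*$ has measure at least $\e^{-n-Ct}$. On the translate, $\int U\le Cn$ and $\int W\ge\eta n^{1+1/\kappa}-Cn$. The integrand of $\Theta^{[n]}$ in (\ref{FK}) is nonnegative, so $\Theta^{[n]}(t)\ge\eta^nn^{n/\kappa}$ for large $n$.

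Now let $l=\lfloor(pd+nL)/M\rfloor+1$, and let $E_*$ be the center of the disc. The difference $\hat a_n-a_n$ is a polynomial of degree less than $l$. By (\ref{A}), keeping only $l\le t\le l+1$,
\[
-\hat a_n^{(l)}(E_*)=\int_0^\infty t^{l-1}\e^{tE_*}\Theta^{[n]}(t)\,\d t\ge l!\,\eta^nn^{n/\kappa}.
\]
Since $l\le Cn$, Cauchy's inequality concludes the proof.
\end{proof}

\subsection{Binomial potentials on the line}

Let $d=1$, $U=q^M$, $W=q^N$, and write $V=y^M+cy^N$. Using ${\mathbb E}\int\omega^2=1/3$, ${\mathbb E}(\int\omega)^2=1/6$ and one integration by parts,
\[
F(r,c)\sim\frac{\e^{Er^M}}{2\sqrt\pi}\int\Bigl(1-\frac{r^{2p}}{12}V''+\cdots\Bigr)\e^{-V}\d y .
\]
Thus $B_m=\sum_{Ml+2pk=m}G_k\,E^l/l!$, where
\begin{equation}\label{G}
\begin{aligned}
G_0(\sigma)&=\frac1{\sqrt\pi\,L}\,\Gamma(-\sigma)\,\Gamma\Bigl(\frac{N\sigma+1}M\Bigr),\\
G_1(\sigma)&=\frac{NL\sigma+M-1}{12\sqrt\pi\,L}\,\Gamma(-\sigma)\,\Gamma\Bigl(\frac{N\sigma-1}M\Bigr).
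\end{aligned}
\end{equation}
For the quartic oscillator, first-order perturbation theory gives
\[
a_1(E)=\FP_{s=0}\sum_k\frac38\,\frac{(2k+1)^2+1}{(2k+1-E)^{s+1}} .
\]
With $\psi=\Gamma'/\Gamma$, eq.~(\ref{MAIN}) then begins
\begin{equation}\label{Q}
\begin{aligned}
\log\frac{D(g,E)}{D(0,E)}={}&-\frac2{3g}+\frac E2\log\frac g{16}-\frac{3g}{16}(E^2+1)\Bigl[\log\frac g8+\psi\Bigl(\frac{1-E}2\Bigr)\Bigr]\\
&-g\Bigl(\frac{17}{32}E^2+\frac{67}{96}\Bigr)+O(g^2\log g).
\end{aligned}
\end{equation}
The first two terms are those of \cite{V1}. As an independent check, the first and fourth terms together reproduce the instanton function $A_4(E/2,g/2)$ of \cite{JSZ} to this order.

We now pass to the entire functions
\[
\hat D^\pm(\lambda,v)={\det}^\pm(-\d^2/\d q^2+q^N+vq^M+\lambda).
\]
Put $\Lambda=v^{-1/p}\lambda$ and $j=\kappa+\hf$. Let $\beta_{-1}(v)$ be the coefficient of $1/q$ in the expansion of $(q^N+vq^M)^{1/2}$ at infinity. The scaling law of \cite[\S1]{V2} reads
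\[
\hat D^\pm(\lambda,v)=v^{(\pm1/4-\beta_{-1}/N)/p}\,D^\pm(g,-\Lambda).
\]
Let $S_0$ be the part of (\ref{MAIN}) with nonpositive exponents, at $E=-\Lambda$, and put $X(\lambda,v)=v^{-\beta_{-1}/(Np)}\e^{S_0/2}$. Only $G_0$ contributes, at $\sigma=-\kappa$ and, if $M=2$, at $\sigma=0$. We find
\[
\log X=I(v)+\delta_{M,2}\,\frac{(N+2)\log v+4N\log2}{8(N-2)}\,\Lambda ,
\]
\[
I(v)=\begin{cases}
\displaystyle\frac{\Gamma(j-\frac12)\,\Gamma(-j)}{L\,\Gamma(-\frac12)}\,v^j&(j\notin{\mathbb N}),\\[10pt]
\displaystyle\frac{\beta_{-1}}L\Bigl[-\log v+\sum_{i=1}^j\frac1i+\frac{2M}N\Bigl(\log2-\sum_{i=1}^{j-1}\frac1{2i-1}\Bigr)\Bigr]&(j\in{\mathbb N}).
\end{cases}
\]
This $I(v)$ is Voros's improper action integral, and $X$ is his prefactor. (For $j\in{\mathbb N}$, the full determinant $D$ thus carries the rescaling factor $v^{+4\beta_{-1}/(N(M+2))}$; the arXiv text of \cite{V1} prints the opposite sign.)

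\begin{theorem}\label{T2}
Put ${\cal A}^\pm(\lambda,v)=X(\lambda,v)\,v^{\pm1/(4p)}D^\pm(0,-\Lambda)$. Let ${\cal A}_o^\pm$ denote the same expression with $D^\pm(0,-\Lambda)+o(1)$ as its last factor. For every small $\epsilon>0$, as $v\to\infty$ and uniformly for bounded $\Lambda$,
\begin{align}
\hat D^\pm(\lambda,v)&={\cal A}_o^\pm(\lambda,v)&&(|\arg v|\le\pi-\epsilon),\label{VA}\\
\hat D^\pm(\lambda,v)&={\cal A}_o^\pm(\lambda,v)+{\cal A}_o^\pm(\lambda,\e^{-2\pi\mi}v)&&(|\arg v-\pi|\le\epsilon).\label{VB}
\end{align}
\end{theorem}

Eq.~(\ref{VA}) is the statement conjectured in \cite{V2}. It also removes the restriction $2M+2>N$ from \S4 of that paper.

\begin{proof}
Theorem~\ref{T1} gives (\ref{VA}) for $-\Lambda$ away from $\spec H_0$. The maximum principle in $\Lambda$ removes this exclusion.

For (\ref{VB}), put $\varphi=4\pi/(N+2)$. For pairs $Y=(Y^+,Y^-)$ write
\[
\{Y_1,Y\}=\e^{\mi\varphi/4}\,Y_1^+Y^--\e^{-\mi\varphi/4}\,Y^+Y_1^- .
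\]
We use the Wronskian identity \cite[\S4.1]{V2}
\begin{equation}\label{WR}
\{\hat D(\e^{-\mi\varphi}\lambda,\e^{\mi\pi/j}v),\,\hat D(\lambda,v)\}=2\mi\,\e^{\mi\varphi\beta_{-1}(v)/2}.
\end{equation}
We also use the algebraic computation of \cite[\S4.2]{V2}, which is valid for every $j$. It shows that ${\cal A}$ satisfies (\ref{WR}) too, and that
\begin{equation}\label{XX}
X(\e^{-\mi\varphi}\lambda,\e^{\mi\pi/j}v)\,X(\lambda,v)=\exp\bigl[\mi\varphi\beta_{-1}(v)/2-\delta_{M,2}\,\mi\pi\Lambda/4\bigr].
\end{equation}

Let $|\arg v-\pi|\le\epsilon$ and $v'=\e^{-2\pi\mi}v$. Eq.~(\ref{WR}) links $(\lambda,v)$ to the two points $(\e^{-\mi\varphi}\lambda,\e^{\mi\pi/j}v')$ and $(\e^{\mi\varphi}\lambda,\e^{-\mi\pi/j}v)$. Since $j>1/2$, both are covered by (\ref{VA}) when $\epsilon$ is small. Dividing by the right-hand sides, we get two linear equations $\ell_1(Y)=\ell_2(Y)=1$ for $Y=\hat D(\lambda,v)$. Let $\ell_1^0,\ell_2^0$ be the forms obtained on replacing $\hat D$ by ${\cal A}$ in the coefficients. Then
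\[
\ell_1^0({\cal A}(\lambda,v'))=\ell_2^0({\cal A}(\lambda,v))=1,\qquad\ell_1^0({\cal A}(\lambda,v))=\ell_2^0({\cal A}(\lambda,v'))=0 .
\]
The first two equalities are (\ref{WR}) for ${\cal A}$. For the last two, note that $\e^{\mi\pi/j}v'=\e^{-\mi p\varphi}v$, and that the map $(\lambda,v)\mapsto(\e^{-\mi\varphi}\lambda,\e^{-\mi p\varphi}v)$ fixes $\Lambda$ and multiplies $v^{\pm1/(4p)}$ by $\e^{\mp\mi\varphi/4}$.

In the coordinates $v^{\mp1/(4p)}Y^\pm$, the vectors ${\cal A}/X$ at $v'$ and at $v$ are bounded. By (\ref{XX}), so are their dual forms $X(\lambda,v')\ell_1^0$ and $X(\lambda,v)\ell_2^0$. By (\ref{VA}) and (\ref{XX}), these forms differ by $o(1)$ from $X(\lambda,v')\ell_1$ and $X(\lambda,v)\ell_2$. Inverting the $2\times2$ system gives (\ref{VB}).
\end{proof}

\subsection{The spectral zeta functions}

\begin{theorem}\label{T3}
Let $H_g$ be any operator {\rm(\ref{H})}, and let $E\notin\spec H_0$. For every $s\notin{\cal L}$, the expansion {\rm(\ref{MAST})} holds in $\Sigma$ and is Borel summable to $\Gamma(s)Z_g(s;E)$. At $s\in{\cal L}$, the same is true of each Laurent coefficient of $Z_g(s;E)$, taken term by term. For even $U,W$ and every $s$, $Z_g^{\rm P}(s;E)$ is the Borel sum of a power series in $g$.
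\end{theorem}

\begin{proof}
Combine Secs.~4.2 and~4.3. The function $Z_g^{\rm P}$ is entire in $s$, since (\ref{PAR}) is smooth in $t\ge0$.
\end{proof}

All our expansions are locally uniform in $E$, so they may be differentiated in $E$; in \cite{V1} this was an assumption. In particular, $Z_g(1;0)=-\partial_E\log D(g,0)$ for the quartic oscillator. Inserting (\ref{Q}), the harmonic value $-\partial_E\log D(0,0)=\hf(\gamma+\log2)$, and $\psi'(\hf)=\pi^2/2$ gives eq.~(\ref{EX}).

\subsection{Concluding remarks}

Both extensions proposed at the end of \cite{V1} are now carried out, in every dimension. By (\ref{LAP}), the coefficients (\ref{A}) and (\ref{B}) determine the spectral determinant exactly, with no exponentially small ambiguity. We have not located the singularities of the Borel transform beyond $|\arg\xi|<\pi$, nor treated energies that grow as $g\to0$.

\end{document}
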